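\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{clmnn}{Claim}
\newtheorem{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}
\title{Infinite Flames: Light Linkages and Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Lov\'asz showed that all local edge-connectivities from the root of a finite digraph are preserved by a spanning subdigraph in which they equal the in-degrees. We prove the Erd\H{o}s--Menger form of this theorem for countable digraphs: every countable rooted digraph has a large flame. This answers a question of Erde, Gollin, Gut and Jo\'o. The result extends to digraphs of any cardinality whose local edge-connectivities from the root are countable.

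The main tool is a strengthening of the countable Menger theorem, proved by shifting along linkages: the paths and the cut can be chosen so that, behind the cut, each vertex other than the target lies on only finitely many of the paths.
\end{abstract}

\section{Introduction}
Let $D$ be a finite digraph with a root $r$. A spanning subdigraph that preserves the local edge-connectivity $\lambda(r,v)$ has to keep at least $\lambda(r,v)$ of the edges entering $v$. Lov\'asz \cite{Lov73}, and independently Calvillo-Vives \cite{CV78}, showed that this bound can be attained at all vertices at once. Jo\'o \cite{Joo19} began the search for an infinite version of this theorem in the structural spirit of the Aharoni--Berger theorem \cite{AB09}.

In this paper, a \emph{linkage} is a set of edge-disjoint paths. A linkage of $r$--$v$ paths is an \emph{Erd\H{o}s--Menger linkage} of $D$ if one edge can be chosen from each of its paths so that the chosen edges meet every $r$--$v$ path of $D$. A spanning subdigraph $F$ is \emph{large} in $D$ if it contains such a linkage for every $v\neq r$. It is a \emph{flame} if, for every $v\ne r$, the edges of $F$ entering $v$ are covered by a linkage of $r$--$v$ paths in $F$. In these terms, Lov\'asz' theorem says that every finite rooted digraph has a large flame.

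There is a weaker variant of the theorem, for internally vertex-disjoint paths. It was extended to countable digraphs in \cite{Joo19}, strengthened by Erde, Gollin and Jo\'o \cite{EGJ21}, and extended to digraphs of size $\aleph_1$ by Gut and Jo\'o \cite{GJ24}. The original edge version has remained open even for countable digraphs, and is posed as a question in \cite{EGJ21} and \cite{GJ24}. The closest earlier result is due to Jo\'o and Tao \cite{JT25}. They proved that every flame extends to a large one in acyclic digraphs without backward-infinite paths, and conjectured this for all digraphs. We answer the question for countable digraphs as follows (Theorem~\ref{thm:countable}).

\begin{thm0}\label{thm:A}
Every countable rooted digraph has a large flame. It can be chosen to contain any given flame whose in-degrees are finite.
\end{thm0}

The known proofs treat the vertices one at a time, and each step has to spare the edges used by the earlier steps. In the setting of \cite{JT25}, the vertices can be ordered so that no step uses an edge entering a later vertex. In the vertex version, each step uses at most one edge entering a given later vertex. An edge-disjoint linkage, however, may pass through a vertex infinitely often, and the demands of two such linkages may be incompatible. We overcome this with the following (Theorem~\ref{thm:light}).

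\begin{thm0}\label{thm:B}
For every vertex $v\neq r$ of a countable rooted digraph, an Erd\H{o}s--Menger linkage from $r$ to $v$ and its cut can be chosen so that each vertex behind the cut, other than $v$, lies on only finitely many of the paths.
\end{thm0}

Our method has a parallel in, and takes the term ``shifting'' from, the work of Afzali Borujeni, Law and M\"uller \cite{ALM} on minors of infinite gammoids. They \emph{shift} a digraph along a linkage, which turns alternating walks into ordinary paths. The danger they identify is that rerouting along infinitely many such paths may create rays, while finitely many can be handled with Pym's linkage theorem. For edge-disjoint paths, shifting amounts to forming the familiar residual digraph. We shall arrange every infinite sequence of reroutings so that it alters each path at most once.

\medskip
Theorem~\ref{thm:B} fails for uncountable digraphs, even if all local connectivities are countable (Example~\ref{exm:uncountable}). Large flames nevertheless exist in that case (Theorem~\ref{thm:connectivity}).

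\begin{thm0}\label{thm:C}
A rooted digraph of arbitrary cardinality has a large flame, provided that every linkage from the root to a single vertex is countable.
\end{thm0}

We do not settle the conjecture of Jo\'o and Tao in full. What remains of it is stated in Section~\ref{sec:problems}.

\section{Preliminaries}
Digraphs may have parallel edges but no loops. A digraph is countable if both its vertex set and its edge set are. Paths and walks are finite and directed. Throughout, $D$ is a digraph with vertex set $V$ and a root $r$ that has no ingoing edges. Spanning subdigraphs are identified with their edge sets. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

We write $\In_D(X)$ for the set of edges entering a vertex set $X$, and $\Out_D(b)$ for the set of edges leaving a vertex $b$. For a non-empty $X\subseteq V-r$, we use two contractions. The digraph $D/X$ arises by deleting the edges with tail in $X$ and identifying $X$ to a single vertex, always called $t$. The digraph $D|X$ arises by deleting the edges with head outside $X$ and identifying $V\setminus X$ to the root.

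The segments of a path $P$ up to and from a vertex $b$ are $Pb$ and $bP$. If the first and the last vertex of a walk occur on it only once, then the walk contains a path with the same first and last edges. Passing to such a path is called \emph{shortening} the walk.

\subsection{Linkages and shifting}
For a linkage $\Pcal$, let $E(\Pcal)$ be its edge set, and let $\Ini(\Pcal)$ and $\Ter(\Pcal)$ be the sets of first and of last \emph{edges} of its paths. A set $I\subseteq\In_D(v)$ is \emph{linkable} if $I=\Ter(\Pcal)$ for some $r$--$v$ linkage $\Pcal$. Thus $D$ is a flame if and only if $\In_D(v)$ is linkable for every $v\neq r$.

An $r$--$v$ linkage $\Qcal$ is an Erd\H{o}s--Menger linkage if and only if there is a set $X$ with $v\in X\subseteq V-r$ such that every edge entering $X$ lies on $\Qcal$ and no edge of $\Qcal$ leaves $X$. Indeed, given the cut, take for $X$ the set of vertices that it separates from $r$; given $X$, take $\In_D(X)$ as the cut. We call $X$ a \emph{side} of $\Qcal$.

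We rely on two classical theorems. The edge forms below follow by applying the vertex forms to a line digraph and shortening the resulting walks.

\begin{thm}[Aharoni and Berger \cite{AB09}]\label{thm:AB}
For every $v\in V-r$, there is an Erd\H{o}s--Menger linkage from $r$ to $v$.
\end{thm}

\begin{thm}[Pym \cite{Pym69}; see also \cite{DT06}]\label{thm:pym}
For any two $r$--$v$ linkages $\Pcal$ and $\Qcal$, there is an $r$--$v$ linkage $\Rcal$ with $E(\Rcal)\subseteq E(\Pcal)\cup E(\Qcal)$, $\Ini(\Rcal)\supseteq\Ini(\Pcal)$ and $\Ter(\Rcal)\supseteq\Ter(\Qcal)$.
\end{thm}

Given an $r$--$v$ linkage $\Qcal$, the \emph{$\Qcal$-shifted} digraph $\vec{\Qcal}(D)$ is obtained by reversing the edges of $\Qcal$. An $r$--$v$ path $A$ in $\vec{\Qcal}(D)$ is \emph{augmenting}. We write $\Qcal[A]$ for the finite set of paths in $\Qcal$ that have an edge on $A$. The next lemma is standard.

\begin{lem}\label{lem:shift}
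Let $\Qcal$ be an $r$--$v$ linkage.
\begin{enumerate}
\item[(i)] If $A$ is an augmenting path, then $\Qcal[A]$ can be replaced by $|\Qcal[A]|+1$ paths with edges in $E(\Qcal[A])\,\triangle\, E(A)$. The result is an $r$--$v$ linkage, for which $\Ini$ has gained the first edge of $A$ and $\Ter$ has gained the last edge of $A$.
\item[(ii)] If there is no augmenting path, then $\Qcal$ is an Erd\H{o}s--Menger linkage, and the set of vertices not reachable from $r$ in $\vec{\Qcal}(D)$ is a side of $\Qcal$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the symmetric difference is finite. It has $|\Qcal[A]|+1$ edges leaving $r$, as many entering $v$, and none leaving $v$. At all other vertices its in-degree equals its out-degree. So it splits into the required paths and some cycles avoiding $r$ and $v$. For (ii), note that no edge of $\vec{\Qcal}(D)$ enters the set in question.
\end{proof}

We refer to the operation in (i) as \emph{augmenting along $A$}.

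\subsection{Bubbles and large subdigraphs}
Bubbles were introduced for the vertex version in \cite{Joo19}. Apart from the assertions about light bubbles, the facts in this subsection appear in \cite{JT25} and \cite{JJ26}. We include their short proofs.

\begin{defi}
Let $v\in X\subseteq V$. A \emph{$v$-drain} of $X$ is a linkage $\Qcal$ with $\Ini(\Qcal)=\In_D(X)$ whose paths end in $v$. It is \emph{light} if every vertex other than $v$ is the head of only finitely many of its edges. If $r\notin X$ and $X$ has a (light) $v$-drain, then $X$ is a \emph{(light) $v$-bubble}.

A \emph{filling} of a set $X\subseteq V-r$ is a linkage $\Wcal$ with $\Ter(\Wcal)=\In_D(X)$ whose paths start in $r$. If there is one, then $X$ is \emph{fillable}.
\end{defi}

A path of a drain stays in $X$ after its first edge, and a path of a filling meets $X$ only in its last vertex. Hence a filling and a $v$-drain of $X$ combine to an Erd\H{o}s--Menger linkage with side $X$. Conversely, every such linkage splits into a filling and a drain.

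\begin{lem}\label{lem:cover}
Let $\Qcal$ be a $v$-drain of a bubble $X$, and let $\Pcal$ be an $r$--$v$ linkage. Then $X$ has a $v$-drain $\Qcal'$ with $\Ter(\Qcal')\supseteq\Ter(\Pcal)$ and $E(\Qcal')\subseteq E(\Qcal)\cup E(\Pcal)$.
\end{lem}
\begin{proof}
Start each path of $\Pcal$ at its last edge entering $X$, and apply Theorem~\ref{thm:pym} in $D|X$.
\end{proof}

In particular, in a large flame a single linkage can witness both defining properties at a given vertex. This is the form in which \cite{GJ24} states the question.

The following holds in any digraph, rooted or not.

\begin{lem}\label{lem:unite}
Let $(X_\alpha)$ be a well-ordered family of sets, where $X_\alpha$ has a $v_\alpha$-drain $\Qcal_\alpha$. Suppose that for each $\alpha>0$, the vertex $v_\alpha$ lies in some $X_\beta$ with $\beta<\alpha$. Then $X:=\bigcup_\alpha X_\alpha$ has a $v_0$-drain, which is light if all $\Qcal_\alpha$ are.
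\end{lem}
\begin{proof}
For an edge $e$ with head in $X$, let $\alpha(e)$ be the least index of a set containing this head. Given $e\in\In_D(X)$, follow the path of $\Qcal_{\alpha(e)}$ that starts with $e$. If $\alpha(e)=0$, we arrive at $v_0$. Otherwise this path has a first edge $f$ with $\alpha(f)<\alpha(e)$. As $f$ enters $X_{\alpha(f)}$, we can switch to the path of $\Qcal_{\alpha(f)}$ that starts with $f$. The indices decrease, so we reach $v_0$ after finitely many switches.

If the tail of a traversed edge $f$ lies in $X$, then the edge traversed just before $f$ is its predecessor on $\Qcal_\gamma$, where $X_\gamma$ is the first set containing that tail. So $f$ determines the whole path before it, and our paths are edge-disjoint. Finally, let $x\neq v_0$, and let $X_\alpha$ be the first set containing $x$. Then $x\neq v_\alpha$, and all traversed edges with head $x$ lie on $\Qcal_\alpha$. This gives the assertion on lightness.
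\end{proof}

Since $\{v\}$ is a light $v$-bubble, there is a largest $v$-bubble and a largest light $v$-bubble for each $v\neq r$. Moreover, a set is fillable if and only if its complement has an $r$-drain in the reverse of $D$, and $V-r$ is fillable. So there is also a smallest fillable set containing $v$.

Prolonging the paths of one drain by those of another shows the following.
\begin{equation}\label{eq:expand}
\begin{minipage}{0.85\textwidth}
If $B$ is a (light) $v$-bubble in $D$ and $X$ is a (light) $t$-bubble in $D/B$, then $(X-t)\cup B$ is a (light) $v$-bubble in $D$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem:largest}
The largest $v$-bubble $B$ of $D$ is fillable in $D$. It is also fillable in $D+e$ for any new edge $e$ entering $B$.
\end{lem}
\begin{proof}
By \eqref{eq:expand}, the only possible side of an Erd\H{o}s--Menger linkage from $r$ to $t$ in $D/B$ is $\{t\}$. So Theorem~\ref{thm:AB} yields a filling $\Wcal$ of $B$. It has no augmenting path in $D/B$, and hence by Lemma~\ref{lem:shift}(ii) every vertex other than $t$ is reachable in $\vec{\Wcal}(D/B)$. Thus in $(D+e)/B$ we can augment along a path ending with $e$.
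\end{proof}

\begin{lem}\label{lem:criterion}
Let $F\subseteq D$.
\begin{enumerate}
\item[(i)] Suppose that for every edge $xu\in D\setminus F$, some (light) $u$-bubble of $F$ contains $x$. Then for every $v\neq r$, no edge of $D\setminus F$ enters the largest (light) $v$-bubble of $F$.
\item[(ii)] $F$ is large in $D$ if and only if for every edge $xu\in D\setminus F$, some $u$-bubble of $F$ contains $x$.
\end{enumerate}
\end{lem}
\begin{proof}
If an edge $xu\in D\setminus F$ entered the bubble in (i), we could enlarge that bubble by Lemma~\ref{lem:unite}. The backward implication of (ii) follows from (i) and Lemma~\ref{lem:largest}. For the forward implication, take a side of an $r$--$u$ Erd\H{o}s--Menger linkage of $D$ that lies in $F$. It is a $u$-bubble of $F$, and it contains $x$ because $xu$ cannot enter it.
\end{proof}

\section{Light linkages}\label{sec:light}
To obtain a flame, one would like to fix an Erd\H{o}s--Menger linkage to a vertex $u$ and delete the edges entering $u$ that it does not use. This may destroy a bubble whose drain passes through $u$ infinitely often.

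\begin{exm}
Let $D$ have the edge $ru$ and, for each $i\geq1$, the edges $ry_i$, $y_iu$, $y_ix_i$, $ux_i$, $x_ix_i'$, $x_i'u$ and $x_i'v$. The paths $rux_1x_1'v$ and $ry_iux_{i+1}x'_{i+1}v$ show that $V-r$ is a $v$-bubble. The paths $ru$ and $ry_ix_ix_i'u$ form an Erd\H{o}s--Menger linkage to $u$ that uses no edge $y_iu$. Once these edges are deleted, $V-r$ is no longer a $v$-bubble: a path to $v$ starting with $ry_i$ needs $x_ix_i'$, and one starting with $ru$ needs one of these edges too.
\end{exm}

The purpose of this section is to show that light bubbles are always available in countable digraphs. Fix $v\in V-r$, and call the edges leaving $r$ \emph{sources}. An $r$--$v$ linkage is \emph{full} if it contains all sources. As in the work on the infinite Menger theorem \cite{Aha87,AB09}, a \emph{wave} is a filling of a set containing $v$. We say that $D$ is \emph{sturdy} if every wave contains all but finitely many sources.

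\begin{lem}\label{lem:wave}
If $D$ is sturdy, then no vertex is an inner vertex of infinitely many paths of a wave.
\end{lem}
\begin{proof}
Suppose that distinct paths $P_1,P_2,\dots$ of a wave have the inner vertex $b$. Replace each $P_i$ by a shortening of the walk $P_{2i}bP_i$. The result is a wave that misses the first edges of $P_1,P_3,\dots$, a contradiction.
\end{proof}

The point of the definition is that sturdiness survives deletions. Here we need to augment along infinitely many paths at once.

\begin{lem}\label{lem:sturdy}
Let $D$ be countable and sturdy. Let $T$ consist of a single edge, or let $T=\Out_D(b)$ for some $b\neq r$. Then $D\setminus T$ is sturdy.
\end{lem}
\begin{proof}
Suppose that $\Wcal$ fills a set $X\ni v$ in $D\setminus T$ and misses infinitely many sources. View $\Wcal$ as an $r$--$t$ linkage in $D/X$, and augment it there repeatedly. Each augmentation adds one source, and one last edge, which belongs to $T$. If the process stops, then Lemma~\ref{lem:shift}(ii) yields a wave of $D$ that still misses infinitely many sources. So it does not stop. In particular, $T$ is infinite, $T=\Out_D(b)$ and $b\notin X$.

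Let $\Wcal_k$ be the linkage after $k$ augmentations. In $\vec{\Wcal}(D/X)$, the finite set $E(\Wcal_k)\,\triangle\,E(\Wcal)$ is an $r$--$t$ flow of value $k$, so it contains $k$ edge-disjoint augmenting paths for $\Wcal$. Hence no finite set of edges meets all augmenting paths for $\Wcal$. We can therefore choose augmenting paths $A_1,A_2,\dots$ such that $A_n$ avoids
\[ E(A_m)\cup E(\Wcal[A_m])\qquad\text{for all } m<n. \]
These finite edge sets are then pairwise disjoint, and we may augment along all of $A_2,A_4,\dots$ simultaneously.

The resulting linkage misses the first edges of $A_1,A_3,\dots$. It covers $\In_D(X)\setminus T$, and it has infinitely many further paths that end with an edge of $T$. Cut these further paths off at $b$, and use distinct ones to reach the countably many edges of $\In_D(X)\cap T$. Discarding any that are left over, we obtain a filling of $X$ in $D$ that misses infinitely many sources, a contradiction.
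\end{proof}

\begin{lem}\label{lem:onevertex}
Let $D$ be countable and sturdy, and let $b\in V\setminus\{r,v\}$. If $D$ has a full linkage, then it has one in which only finitely many paths contain $b$.
\end{lem}
\begin{proof}
Take an Erd\H{o}s--Menger linkage from $r$ to $v$ in $D\setminus\Out_D(b)$. None of its paths contains $b$. Its initial segments form a wave, so by Lemma~\ref{lem:sturdy} it misses only finitely many sources. Hence it can be augmented in $D$ only finitely often. When no augmenting path is left, we have an Erd\H{o}s--Menger linkage $\Qcal$ of $D$, with side $X$ say, in which only finitely many paths contain $b$.

Let $\Pcal$ be a full linkage. Stop the paths of $\Pcal$ and $\Qcal$ at their first vertices in $X$, and apply Theorem~\ref{thm:pym} in $D/X$. This gives a filling $\Wcal$ of $X$ that contains all sources. By Lemma~\ref{lem:wave}, $b$ is an inner vertex of only finitely many paths of $\Wcal$. Prolonging $\Wcal$ by the drain of $X$ contained in $\Qcal$ gives the desired linkage.
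\end{proof}

\begin{thm}\label{thm:light}
If $D$ is countable and $v\in V-r$, then the smallest fillable set $Z$ containing $v$ is a light $v$-bubble.
\end{thm}
\begin{proof}
Let $D_0:=D|Z$. Any set that is fillable in $D_0$ is fillable in $D$, since its filling can be extended backwards by a filling of $Z$. Hence $Z$ is the only fillable set of $D_0$ that contains $v$. So the only wave of $D_0$ consists of the sources, and $D_0$ is sturdy. Furthermore, the linkage given by Theorem~\ref{thm:AB} has side $Z$, so it is full.

We may assume that $Z\neq\{v\}$ and that $D_0$ has a source. Enumerate $Z-v$ as $b_0,b_1,\dots$ and the sources of $D_0$ as $s_0,s_1,\dots$, with repetitions if necessary. Suppose that $D_n\subseteq D_0$ is sturdy and has a full linkage. By Lemma~\ref{lem:onevertex}, it has a full linkage with only finitely many paths through $b_n$. Let $\Pcal_n$ consist of these paths and, if $s_n\in D_n$, of the path starting with $s_n$. Put
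\[ D_{n+1}:=D_n\setminus\bigl(E(\Pcal_n)\cup\Out_{D_n}(b_n)\bigr). \]
The remaining paths form a full linkage of $D_{n+1}$, and $D_{n+1}$ is sturdy by finitely many applications of Lemma~\ref{lem:sturdy}.

Now $\bigcup_n\Pcal_n$ is a full linkage of $D_0$, that is, a $v$-drain of $Z$ in $D$. It is light, because $b_n$ lies on no path of $\Pcal_m$ with $m>n$.
\end{proof}

We shall use the theorem in the following form.

\begin{cor}\label{cor:light}
In a countable rooted digraph, the largest light $v$-bubble $B$ is fillable.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:light}, $D/B$ has a fillable light $t$-bubble. By \eqref{eq:expand} and the maximality of $B$, this bubble is $\{t\}$.
\end{proof}

Countability cannot be dropped from Theorem~\ref{thm:light}.

\begin{exm}\label{exm:uncountable}
Join $r$ to $b$ by $\aleph_0$ parallel edges, and $b$ to $v$ by $\aleph_1$ parallel edges. The only fillable set containing $v$ is $\{b,v\}$, and it has no light $v$-drain.
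\end{exm}

\section{Flames}
We first pass to a subdigraph in which any finite demand for ingoing edges can be met, and show that light drains preserve this property. We then construct large flames in countable digraphs, and finally use these as building blocks in larger digraphs.

\subsection{Quasi-flames}
Following \cite{Joo19}, we call $D$ a \emph{quasi-flame} if, for every $v\neq r$, all finite subsets of $\In_D(v)$ are linkable. The next lemma is the edge analogue of \cite[Lemma 2.1]{Joo19}. Some argument is needed, since largeness is not a transitive relation in general.

\begin{lem}\label{lem:reduction}
For every flame $K\subseteq D$, there is a quasi-flame $D'$ with $K\subseteq D'\subseteq D$ such that every subdigraph that is large in $D'$ is large in $D$.
\end{lem}
\begin{proof}
By Zorn's Lemma, there is a maximal quasi-flame $D'$ with $K\subseteq D'\subseteq D$. Let $F$ be large in $D'$, let $v\neq r$, and let $B$ be the largest $v$-bubble of $F$. By Lemma~\ref{lem:criterion}, no edge of $D'\setminus F$ enters $B$. By Lemma~\ref{lem:largest}, it suffices to show that no edge of $D\setminus D'$ does. Suppose that $e=xu$ is such an edge.

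By the maximality of $D'$, there is a finite $J\subseteq\In_{D'}(u)$ such that $J+e$ is not linkable in $D'+e$. Let $\Qcal$ be an $r$--$u$ linkage in $D'$ with $\Ter(\Qcal)=J$. Obtain $G$ from $D'+e$ by deleting the edges entering $u$ that are not in $J+e$. Then $\Qcal$ has no augmenting path in $G$, so it has a side $X$ in $G$. As $e$ is not on $\Qcal$, we have $x\in X$. Thus $x$ lies in $Y:=X\setminus B$.

Let $C$ be the set of edges of $D'$ from $V\setminus(X\cup B)$ to $Y$, and let $C'$ be the set of edges of $D'$ from $Y$ to $B$. The edges of $C$ lie in $G$ and enter $X$, so they lie on distinct paths of $\Qcal$. Each of these paths then stays in $X$ and ends in $u\in B$, so it contains an edge of $C'$. Hence $C$ is finite and $|C|\leq|C'|$.

On the other hand, $C'\subseteq\In_F(B)$, and $B$ has a filling in $F+e$ by Lemma~\ref{lem:largest}. Each path of this filling that ends with an edge of $C'+e$ enters $Y$ through an edge of $C$. So $|C|\geq|C'|+1$, a contradiction.
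\end{proof}

\begin{lem}\label{lem:trim}
Let $D$ be a quasi-flame and $U\subseteq V-r$. For each $u\in U$, let $\Qcal_u$ be a light $u$-drain of a bubble $Z_u$ of $D$. Put
\begin{equation}\label{eq:L}
L:=D\setminus\bigcup_{u\in U}\bigl(\In_D(u)\setminus\Ter(\Qcal_u)\bigr),
\end{equation}
and suppose that every $\Qcal_u$ lies in $L$. Then:
\begin{enumerate}
\item[(i)] for every edge $xu\in D\setminus L$, the set $Z_u$ is a light $u$-bubble of $L$ containing $x$;
\item[(ii)] $L$ is a quasi-flame.
\end{enumerate}
\end{lem}
\begin{proof}
All edges entering $Z_u$ lie on $\Qcal_u$, and hence in $L$. This proves (i). By Lemma~\ref{lem:criterion}(ii), it follows that $L$ is large in $D$.

For (ii), suppose that some finite $J\subseteq\In_L(z)$ is not linkable in $L$. Obtain $G$ from $L$ by deleting the edges entering $z$ that are not in $J$. Let $\Qcal$ be an $r$--$z$ linkage of maximum size in $G$, and let $X$ be the set of vertices not reachable from $r$ in $\vec{\Qcal}(G)$. By Lemma~\ref{lem:shift}, we have $z\in X$ and $|\In_G(X)|=|\Qcal|<|J|$.

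The set $X$ contains every $X'$ with $z\in X'\subseteq V-r$ and $|\In_G(X')|\leq|\Qcal|$. Indeed, by counting, such an $X'$ is a side of $\Qcal$ in $G$, so no edge of $\vec{\Qcal}(G)$ enters it.

A linkage in $D$ with last edges $J$ contains at least $|J|$ edges entering $X$. One of them, say $e=xu$, is not in $G$. Then $u\neq z$ and $e\notin L$. So $u\in U\cap X$ and $x\in Z_u\setminus X$. There are two cases.

Suppose first that $z\notin Z_u$. An edge of $G$ that enters $X\cup Z_u$ but not $X$ is the first edge of a path of $\Qcal_u$. This path later enters $X$, by an edge with both ends in $Z_u$. Such an edge lies in $\In_G(X)\setminus\In_G(X\cup Z_u)$. As the paths are edge-disjoint, we get $|\In_G(X\cup Z_u)|\leq|\In_G(X)|$. Hence $Z_u\subseteq X$, contradicting $x\notin X$.

Suppose now that $z\in Z_u$. If $\Qcal_u$ were finite, then $\Ter(\Qcal_u)+e$ would be linkable in $D$, although only $|\Qcal_u|$ edges enter $Z_u$. So $\In_D(u)$ is infinite. As $D$ is a quasi-flame, no finite edge set separates $u$ from $r$ in $D$. Since $L$ is large, it therefore contains an infinite $r$--$u$ linkage. Follow each of its paths until it first enters $Z_u$, and continue along $\Qcal_u$. As $\Qcal_u$ is light, all but finitely many of the resulting edge-disjoint paths avoid $z$. Each of those contains an edge of the finite set $\In_G(X)$, a contradiction.
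\end{proof}

\subsection{Countable digraphs}
Light drains make only finite demands on other vertices, but fillings may still pass through a vertex infinitely often. So at first we keep only the last segments of a filling. We then connect these segments to the root one at a time, each time rerouting drains along paths that nothing else depends on.

\begin{thm}\label{thm:countable}
Let $D$ be a countable rooted digraph, and let $K\subseteq D$ be a flame whose in-degrees are finite. Then $D$ has a large flame containing $K$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:reduction}, we may assume that $D$ is a quasi-flame. At each stage of the construction, we have a finite set $U\subseteq V-r$ and a finite set $\Rcal$ of paths. For every $u\in U$, we also have a bubble $Z_u$ with a light $u$-drain $\Qcal_u$ and a filling $\Wcal_u$, all with respect to $D$. The sets $U$ and $\Rcal$ are empty at first and only grow. Once chosen, $Z_u$ and $\Wcal_u$ never change, but $\Qcal_u$ may.

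Call a vertex \emph{heavy for $u$} if it is an inner vertex of infinitely many paths of $\Wcal_u$. For $W\in\Wcal_u$, let $W^*$ be the terminal segment of $W$ from its last heavy vertex, or $W^*:=W$ if it has none. Let $S_u$ be the set of edges of the segments $W^*$, other than their last edges. The heads of these edges lie outside $Z_u$ and are not heavy for $u$. So every vertex is the head of only finitely many edges of $S_u$.

An edge with head $z$ is \emph{claimed} if it lies in $K$, on a path of $\Rcal$, in $S_u$ for some $u\in U$, or on $\Qcal_u$ for some $u\in U-z$. At any stage, each vertex is the head of only finitely many claimed edges. We maintain the following property:
\[ \text{for each $u\in U$, every claimed edge with head $u$ lies in $\Ter(\Qcal_u)$.}\tag{$\dagger$} \]
There are two kinds of steps.

\medskip\noindent
{\bf Adding a vertex $z\notin U+r$.} Define $L$ by \eqref{eq:L}. By $(\dagger)$, all $\Qcal_u$ lie in $L$, so Lemma~\ref{lem:trim} applies. Let $Z_z$ be the largest light $z$-bubble of $L$. By Lemmas~\ref{lem:trim}(i) and~\ref{lem:criterion}(i), we have $\In_D(Z_z)=\In_L(Z_z)$. By Corollary~\ref{cor:light}, $Z_z$ has a filling $\Wcal_z$ in $L$.

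The set $J$ of claimed edges with head $z$ is finite and lies in $L$. By Lemma~\ref{lem:trim}(ii), it is linkable in $L$. Apply Lemma~\ref{lem:cover} in $L$ to a light drain of $Z_z$ and a finite linkage covering $J$. This gives a light $z$-drain $\Qcal_z$ in $L$ with $J\subseteq\Ter(\Qcal_z)$. Add $z$ to $U$. All newly claimed edges lie in $L$, and none of them has head $z$. So $(\dagger)$ is preserved.

\medskip\noindent
{\bf Connecting a segment.} Let $u\in U$, and let $W\in\Wcal_u$ be such that $W^*$ starts at a heavy vertex $b$. For $w\in U$, call a path of $\Qcal_w$ \emph{fixed} if its last edge is claimed. In total there are only finitely many fixed paths. Since $b$ is heavy, we can choose a path $W'\in\Wcal_u$ through $b$, not chosen in an earlier step for $u$, such that $R:=W'b$ shares no edge with a fixed path. Add $R$ to $\Rcal$.

For each $w\in U$ that lies on $R$, we now reroute $\Qcal_w$. The path $Rw$ enters $Z_w$, so it has an edge on $\Qcal_w$. Let $f$ be its last such edge, and let $Q\in\Qcal_w$ be the path containing $f$. By the choice of $R$, the path $Q$ was not fixed. From the head of $f$ onwards, $Rw$ stays in $Z_w$. Replace $Q$ by a shortening of the walk that follows $Q$ up to and including $f$, and then follows $R$ up to $w$. The result is again a light $w$-drain of $Z_w$, and it contains the last edge of $Rw$.

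Every newly claimed edge lies on $R$, and the edge of $R$ with head $w$ now lies in $\Ter(\Qcal_w)$. The only edge that may have left $\Ter(\Qcal_w)$ is the last edge of $Q$, which was not claimed before this step. So $(\dagger)$ is preserved.

\medskip
There are only countably many vertices to add and segments to connect. We carry out all these steps, each once, in a sequence of order type at most $\omega$.

A fixed path is never replaced. A path that results from a replacement is fixed at all later stages, as its last edge lies on a path of $\Rcal$. Hence, for each $e\in\In_D(Z_u)$, the path of $\Qcal_u$ starting with $e$ changes at most once. The final versions of these paths form a $u$-drain $\Qcal_u^\infty$ of $Z_u$. Let $F$ be the union of $K$, all paths ever added to $\Rcal$, all sets $S_u$, and all $E(\Qcal_u^\infty)$.

We check that $\In_F(u)=\Ter(\Qcal_u^\infty)$ for every $u\neq r$. Suppose that some $e\in\In_F(u)$ does not lie on $\Qcal_u^\infty$. Then $e$ is claimed at all sufficiently late stages. By $(\dagger)$, at some stage it is the last edge of a path of $\Qcal_u$ that is fixed from then on. That path belongs to $\Qcal_u^\infty$, a contradiction.

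Finally, $F$ contains a filling of $Z_u$. Each segment $W^*$ with $W\in\Wcal_u$ lies in $F$, because its last edge is in $\Ini(\Qcal_u^\infty)$ and its other edges are in $S_u$. If $W^*$ does not start at $r$, prefix it with the path $R$ chosen for it. These paths $R$ are initial segments of distinct paths of $\Wcal_u$, and they end at heavy vertices. So they share no edge with each other or with any of the segments. Shortening the resulting walks gives the filling.

This filling and $\Qcal_u^\infty$ combine to an Erd\H{o}s--Menger linkage of $D$ that lies in $F$ and covers $\In_F(u)$. As $u$ was arbitrary, $F$ is a large flame.
\end{proof}

\subsection{Countable connectivity}
A cut in a countable subdigraph need not be a cut in $D$. We deal with this by representing each uncountable bundle of paths by infinitely many parallel edges.

\begin{thm}\label{thm:connectivity}
Let $D$ be a rooted digraph in which every $r$--$v$ linkage is countable, for each $v\neq r$. Then $D$ has a large flame.
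\end{thm}
\begin{proof}
For $U\subseteq V-r$ and a flame $K\subseteq D$, obtain $L(U,K)$ from $D$ by deleting the edges outside $K$ with head in $U$. Call the pair $(U,K)$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] For each $u\in U$, the flame $K$ contains an $r$--$u$ Erd\H{o}s--Menger linkage of $L(U,K)\cup\In_D(u)$.
\item[(G2)] Every vertex outside $U$ has in-degree at most $1$ in $K$. Only countably many of them, the \emph{pending} vertices, have in-degree $1$.
\end{enumerate}
A pair $(U',K')$ \emph{extends} $(U,K)$ if $U\subseteq U'$ and $K\subseteq K'\subseteq L(U,K)$. In that case $L(U',K')\subseteq L(U,K)$, so (G1) persists for the vertices of $U$, and these vertices gain no ingoing edges.

\begin{clmnn}
For every good pair $(U,K)$ and every $z\neq r$, there is a good extension $(U',K')$ such that $U'$ contains $z$ and all pending vertices of $(U,K)$.
\end{clmnn}

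Let us first see that this suffices. Applying the claim $\omega$ times and taking unions, we obtain a good extension without pending vertices whose vertex set contains $z$. The union of a chain of good pairs without pending vertices is again such a pair. Starting from $(\emptyset,\emptyset)$, Zorn's Lemma therefore gives a good pair $(V-r,K)$. For each $u\neq r$, a side of the linkage in (G1) is a $u$-bubble of $K$ that contains the tails of all edges in $\In_D(u)\setminus K$. By Lemma~\ref{lem:criterion}(ii), the flame $K$ is large.

\medskip
To prove the claim, put $L:=L(U,K)$. The pending vertices are reachable from $r$ in $K$, so they lie in a countable arborescence $T\subseteq K$ rooted at $r$. Note that $T$ contains the edge of $K$ entering each pending vertex.

Call an ordered pair $(x,y)$ of distinct vertices \emph{thick} if $L$ has uncountably many internally disjoint $x$--$y$ paths, where parallel edges count as different paths. No pair $(r,y)$ is thick. For each pair that is not thick, fix a maximal set of internally disjoint $x$--$y$ paths in $L$; this set is countable. Choose a countable set $A\supseteq V(T)+z$ that contains the vertices of all these paths for every non-thick pair in $A$. By maximality:
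\begin{equation}\label{eq:thin}
\begin{minipage}{0.85\textwidth}
If $x,y\in A$ and $(x,y)$ is not thick, then the $x$--$y$ paths of $L$ without inner vertices in $A$ are single edges, and there are only countably many of them.
\end{minipage}
\end{equation}

Define a countable rooted digraph $H$ on $A$ as follows. Its \emph{real} edges are those of $T$ and those in \eqref{eq:thin}. In addition, for each thick pair $(x,y)$ in $A$, it has $\aleph_0$ \emph{virtual} edges from $x$ to $y$. By Theorem~\ref{thm:countable}, $H$ has a large flame $F$ containing $T$.

One at a time, replace each virtual edge $xy$ of $F$ by an $x$--$y$ path of $L$. Choose these paths so that they share no edge and no inner vertex, contain no real edge, and have no inner vertex in $A$. This is possible, since at each step only countably many vertices and edges have to be avoided. The result is a subdivision $F'\subseteq L$ of $F$. Put
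\[ U':=U\cup(A-r)\qquad\text{and}\qquad K':=K\cup F'. \]

The vertices of $U$ gain no ingoing edges, because $K'\subseteq L$. For $v\in U'\setminus U$, we have $\In_{K'}(v)=\In_{F'}(v)$ because $T\subseteq F$, and this set is linkable in $F'$. A vertex outside $U'$ has in-degree $0$ in $K'$ unless it is one of the countably many subdividing vertices. In that case it has in-degree $1$, and it is reachable from $r$, as every edge of the flame $F$ lies on a path from $r$. So $K'$ is a flame and (G2) holds.

It remains to verify (G1) for $v\in U'\setminus U$. Since $L(U',K')\cup\In_D(v)\subseteq L$, it is enough to find an $r$--$v$ Erd\H{o}s--Menger linkage of $L$ in $F'$. Let $B$ be the largest $v$-bubble of $F$. By Lemmas~\ref{lem:largest} and~\ref{lem:criterion}, $F$ contains an Erd\H{o}s--Menger linkage $\Pcal$ of $H$ with side $B$.

Suppose that some thick pair $(x,y)$ has $x\in A\setminus B$ and $y\in B$. Then $x\neq r$, and infinitely many paths of a drain of $B$ in $F$ start with virtual edges $xy$. Using these to continue the countably many edges that enter $x$ from outside $B$, we see that $B+x$ is a $v$-bubble of $F$. This contradicts the choice of $B$, so there is no such pair.

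In particular, $\In_H(B)$ consists of real edges. Every $r$--$v$ path of $L$ has a segment from $A\setminus B$ to $B$ without inner vertices in $A$. By \eqref{eq:thin}, this segment is an edge of $\In_H(B)$. Hence the subdivision of $\Pcal$ in $F'$ is an Erd\H{o}s--Menger linkage of $L$, with cut $\In_H(B)$. This proves the claim.
\end{proof}

\section{Open problems}\label{sec:problems}
Two parts of the conjecture of Jo\'o and Tao \cite{JT25} are not covered by our results. The first concerns uncountable connectivities. Our construction meets finitely many demands at each vertex, and for finite sets linkability is a matter of counting, as in Lemma~\ref{lem:trim}. A longer recursion would have to meet infinitely many demands.

\begin{que}
Does every rooted digraph have a large flame, also when some local edge-connectivities from the root are uncountable?
\end{que}

The second concerns the prescribed flame in Theorem~\ref{thm:countable}. If its in-degrees are infinite, then all paths of a drain may be fixed from the start, and none is available for rerouting. For the vertex version, the following has a positive answer \cite{EGJ21}.

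\begin{que}
Does every flame in a countable rooted digraph extend to a large flame?
\end{que}

\begin{thebibliography}{99}
\bibitem{ALM} S.~H.~Afzali Borujeni, H.~F.~Law and M.~M\"uller, Infinite gammoids: minors and duality, arXiv:1411.2277 (2014).
\bibitem{Aha87} R.~Aharoni, Menger's theorem for countable graphs, \emph{J. Combin. Theory Ser. B} 43 (1987), 303--313.
\bibitem{AB09} R.~Aharoni and E.~Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.
\bibitem{CV78} G.~Calvillo-Vives, \emph{Optimum branching systems}, PhD thesis, University of Waterloo, 1978.
\bibitem{DT06} R.~Diestel and C.~Thomassen, A Cantor--Bernstein theorem for paths in graphs, \emph{Amer. Math. Monthly} 113 (2006), 161--166.
\bibitem{EGJ21} J.~Erde, J.~P.~Gollin and A.~Jo\'o, Enlarging vertex-flames in countable digraphs, \emph{J. Combin. Theory Ser. B} 151 (2021), 263--281.
\bibitem{GJ24} F.~Gut and A.~Jo\'o, Large vertex-flames in uncountable digraphs, \emph{Israel J. Math.} 259 (2024), 401--426.
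\bibitem{JJ26} Z.~Jank\'o and A.~Jo\'o, Well-order a flame, arXiv:2602.01184 (2026).
\bibitem{Joo19} A.~Jo\'o, Vertex-flames in countable rooted digraphs preserving an Erd\H{o}s--Menger separation for each vertex, \emph{Combinatorica} 39 (2019), 1317--1333.
\bibitem{JT25} A.~Jo\'o and Q.~Tao, Large flames in rooted acyclic digraphs without backward-infinite paths, arXiv:2511.22140 (2025).
\bibitem{Lov73} L.~Lov\'asz, Connectivity in digraphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 174--177.
\bibitem{Pym69} J.~S.~Pym, The linking of sets in graphs, \emph{J. London Math. Soc.} 44 (1969), 542--550.
\end{thebibliography}

\end{document}
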